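\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\A{\mathcal A}\def\B{\mathcal B}\def\D{\mathcal D}
\def\cL{\mathcal L}\def\cU{\mathcal U}\def\cV{\mathcal V}
\def\cO{\mathcal O}\def\cR{\mathcal R}
\DeclareMathOperator{\tr}{tr}

\title[Spectral self-similar measures with $2^\alpha q^\beta$ digits]{Classification of spectral self-similar measures with $2^\alpha q^\beta$ integer digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the spectral self-similar measures with $2^\alpha q^\beta$ integer digits, where $q$ is any odd prime and $\alpha,\beta\ge0$. This includes every prime power number of digits. Spectrality is equivalent to an explicit finite list of cyclotomic divisibility conditions, and the modified {\L}aba-Wang conjecture holds for all these measures. The same classification holds for any number $n$ of digits in base $N$, provided that $\gcd(N,2n)$ has at most two prime factors. This extends the four-digit classification of An, He and Lai.
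\end{abstract}

\maketitle

\section{Introduction}

A Borel probability measure $\mu$ on $\R$ is a {\it spectral measure} if $L^2(\mu)$ has an orthonormal basis $\{e^{2\pi i\lambda x}:\lambda\in\Lambda\}$, and $\Lambda$ is then a {\it spectrum}. Jorgensen and Pedersen \cite{JP} found the first singular example without atoms. Their measure is self-similar, which raises the following question.

\medskip

{\bf (Qu):} Can the spectrality of a self-similar measure be read off from the arithmetic of its digits?

\medskip

Throughout, $\D$ is a set of non-negative integers with $0\in\D$ and $2\le n=\#\D<\infty$. For $0<\rho<1$ and a positive probability vector ${\bf w}$, let $\mu_{\rho,\D,{\bf w}}$ be the probability measure satisfying
$$\mu(E)=\sum_{d\in\D}w_d\,\mu(\rho^{-1}E-d).$$
We write $\mu_{\rho,\D}$ when the weights are equal. For an integer $N\ge2$, put
$$\D_k=\D+N\D+\dots+N^{k-1}\D .$$

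\subsection{A review of the modified {\L}aba-Wang conjecture}
{\L}aba and Wang \cite{LW} conjectured that spectrality forces equal weights, a contraction ratio $1/N$, and a tiling property of the digits. The first two assertions are now known in our setting. The second was obtained earlier in special cases by Dai \cite{Dai} and An and Wang \cite{AW}, among others.

\begin{theorem}[Deng and Chen \cite{DC}]\label{DC}
If $\mu_{\rho,\D,{\bf w}}$ is spectral, then all the weights are equal.
\end{theorem}

\begin{theorem}[Lu {\cite[Theorem 1.1]{Lu}}]\label{Lu}
If $\mu_{\rho,\D}$ is spectral, then $\rho^{-1}$ is an integer.
\end{theorem}

What remains is to describe the digits. A finite set $L\subset\R$ is a {\it spectrum} of a finite set $X\subset\Z$ if the matrix $(\#X)^{-1/2}(e^{2\pi i\lambda x})_{x\in X,\lambda\in L}$ is unitary. If $\cL\subset\Z$ and $N^{-1}\cL$ is a spectrum of $X$, then $(N,X,\cL)$ is a {\it Hadamard triple}.

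\begin{Def}[An and Lai \cite{AL}]
$(N,X,\cL_1\oplus\cL_2)$ is a {\it product-form Hadamard triple} if $X=\bigcup_{a\in\A}(a+N\B_a)$, where $(N,\A,\cL_1)$, $(N,\B_a,\cL_2)$ and $(N,\A\oplus\B_a,\cL_1\oplus\cL_2)$ are Hadamard triples for every $a\in\A$.
\end{Def}

\begin{theorem}[An and Lai \cite{AL}]\label{AL}
If $(N,X,\cL_1\oplus\cL_2)$ is a product-form Hadamard triple, then $\mu_{1/N,X}$ is spectral.
\end{theorem}

An, He and Lai \cite{AHL} proposed that, up to rescaling and iteration, there are no other examples.

\begin{conjecture}[modified {\L}aba-Wang conjecture]\label{conj}
If $\mu_{\rho,\D,{\bf w}}$ is spectral, then the weights are equal, $\rho=1/N$ for an integer $N$, and for some $k\ge1$ a dilate of $\D_k$ is the digit set of a product-form Hadamard triple with base $N^k$.
\end{conjecture}

They proved this for $n\le4$ by listing all the spectral measures. In that range they also showed that real digits reduce to integer digits. Five integer digits were recently classified in \cite{Five}.

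For larger $n$, Chen, Liu and Zheng \cite{CLZ} showed that spectrality makes $\D$ a weak tile of $\Z$. They deduced that $\D$ tiles $\Z$ if the orders of all unimodular roots of its mask polynomial are powers of one prime. Digit sets given in product form are treated in \cite{AW,LWZ}. In the case $n=N$ of self-similar tiles, Lai, Lau and Rao \cite{LLR} classified the digit sets for $N=p^\alpha q$, and Li and Rao \cite{LR} proved that the tiles are spectral for $N=p^\alpha q^\beta$.

\subsection{Main Results}
For a finite set $X$ of non-negative integers, let $P_X(z)=\sum_{x\in X}z^x$. Let $\Phi_m$ be the $m$-th cyclotomic polynomial, and for a prime $r$ let
$$S_r(X)=\{s\ge1:\Phi_{r^s}\mid P_X\}.$$
Given $N$ and distinct primes $p,q$, we write $S_p=S_p(\D)$ and $S_q=S_q(\D)$. We denote by $u$ and $v$ the exponents of $p$ and $q$ in $N$. With $x_+=\max(x,0)$, our conditions are the following.

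\begin{enumerate}
\item[(C1)] $n=p^{\#S_p}q^{\#S_q}$ and $n\mid N$. The elements of $S_p$ are distinct modulo $u$, and those of $S_q$ are distinct modulo $v$.
\item[(C2)] For all $s\in S_p$, $t\in S_q$ and $j\in\Z$, the polynomial $P_\D$ is divisible by
$$\Phi_{p^{s}q^{(t+jv)_+}}\qquad\text{or by}\qquad\Phi_{p^{(s-ju)_+}q^{t}}.$$
\end{enumerate}
Given (C1), condition (C2) is automatic unless $-t/v<j<s/u$, so it is a finite check. It is vacuous when $n$ is a prime power.

\begin{theorem}\label{main}
Let $\#\D=2^\alpha q^\beta$, where $q$ is an odd prime and $\alpha,\beta\ge0$. Then $\mu_{\rho,\D,{\bf w}}$ is spectral if and only if
\begin{enumerate}
\item[(i)] the weights are equal;
\item[(ii)] $\rho=1/N$ for an integer $N$;
\item[(iii)] {\rm(C1)} and {\rm(C2)} hold with $p=2$.
\end{enumerate}
Moreover, Conjecture \ref{conj} holds for these digit sets.
\end{theorem}

This covers all prime powers, and all $n<30$ except $15$ and $21$. By Theorems \ref{DC} and \ref{Lu}, it is a special case of the next result. That result also applies to every digit set in base $N=p^uq^v$, and to $p^\alpha q^\beta$ digits in every odd base.

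\begin{theorem}\label{equiv}
Suppose that $\gcd(N,2n)$ has no prime factor other than $p$ and $q$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $\mu_{1/N,\D}$ is spectral.
\item[(b)] For every $k\ge1$, the set $\D_k$ has $n^k$ elements and tiles $\Z$ by translations.
\item[(c)] {\rm(C1)} and {\rm(C2)} hold.
\item[(d)] There are integers $m,k\ge1$ such that $\#\D_k=n^k$ and $(N^k,m\D_k,\cL_1\oplus\cL_2)$ is a product-form Hadamard triple for some $\cL_1,\cL_2$.
\end{enumerate}
\end{theorem}

Necessity rests on a statement with no hypothesis on $n$ or $N$. A set $X\subset\Z_M$ {\it pd-tiles} $\Z_M$ if there is a function $f$ on $\Z_M$ with
$$f\ge0,\qquad \widehat f\ge0,\qquad f(0)=1,\qquad {\bf 1}_X*f\equiv1 .$$

\begin{theorem}\label{pd}
Suppose that $\mu_{1/N,\D}$ is spectral, and let $K\ge1$. Then there is an integer $M$, all of whose prime factors divide $\gcd(N,2n)$, such that $\D_K$ has $n^K$ distinct elements modulo $M$ and pd-tiles $\Z_M$.
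\end{theorem}

Compared with the weak tiling in \cite{CLZ}, the essential gain is the control on the primes in the period.

\medskip

\noindent{\bf Outline of the Proof of Theorem \ref{equiv}.}
\begin{enumerate}
\item[(1)] (d) implies (a) by Theorem \ref{AL}, because $\mu_{N^{-k},m\D_k}$ is a dilate of $\mu_{1/N,\D}$ when $\#\D_k=n^k$.
\item[(2)] In Section \ref{sec-prod} we prove (b)$\Rightarrow$(c)$\Rightarrow$(d). The main point is to find one dilation of $\D$ that splits well modulo all powers of $p^uq^v$ at once.
\item[(3)] In Section \ref{sec-nec} we prove Theorem \ref{pd}. We extract from a spectrum a finite-dimensional system of projections which is integral at the odd primes dividing $N$ but not $n$, and then remove those primes. Together with a theorem of Fan and Kiss (Theorem \ref{FK}), this gives (a)$\Rightarrow$(b).
\end{enumerate}

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$ and $\widehat X(\theta)=P_X(e(\theta))$. For $\theta\in\Q/\Z$, whether $\widehat X(\theta)$ vanishes depends only on the order of $\theta$. For each prime $r$ we fix an extension $\nu_r$ of the $r$-adic valuation to $\overline\Q\subset\C$, and $\cO_r$ denotes its valuation ring.

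\section{Preliminaries}

We first state the other known results that will be used.

\begin{theorem}[Coven and Meyerowitz \cite{CM}]\label{CM}
If $X$ tiles $\Z$, then $\#S_r(X)=\nu_r(\#X)$ for every prime $r$. If moreover $\#X=p^\alpha q^\beta$, then $\Phi_{p^sq^t}\mid P_X$ for all $s\in S_p(X)$ and $t\in S_q(X)$.
\end{theorem}

Let $i,j\ge1$. A {\it $p$-cycle modulo $p^iq^j$} is a set of $p$ integers which are congruent modulo $p^{i-1}q^j$ and distinct modulo $p^i$. A $q$-cycle is defined symmetrically.

\begin{theorem}[de Bruijn \cite{dB}; see also \cite{LL}]\label{dB}
If $\Phi_{p^iq^j}\mid P_X$, then $X$ is a disjoint union of $p$-cycles and $q$-cycles modulo $p^iq^j$.
\end{theorem}

\begin{theorem}[Fan and Kiss \cite{FK}]\label{FK}
If $M$ has at most two distinct prime factors, then every set that pd-tiles $\Z_M$ tiles $\Z_M$.
\end{theorem}

For spectral subsets of $\Z_M$, this conclusion is also proved by Song and Wang \cite{SW}.

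\begin{Lem}[Lu {\cite[Lemma 3.1]{Lu}}]\label{cosets}
Let $Z\subset(0,1)$ be finite and $0\in\Lambda\subset\R$. If every nonzero element of $\Lambda-\Lambda$ lies in $\bigcup_{j\ge1}N^j(Z+\Z)$, then $\Lambda$ meets only finitely many cosets of $\Q$.
\end{Lem}

For finite sets $S,T$ of positive integers we use {\L}aba's spectrum \cite{La},
$$L(S,T)=\Big\{\sum_{s\in S}\frac{k_s}{p^s}+\sum_{t\in T}\frac{l_t}{q^t}:\ k_s\in\{0,\dots,p-1\},\ l_t\in\{0,\dots,q-1\}\Big\}.$$
It has $p^{\#S}q^{\#T}$ elements. The orders in $\Q/\Z$ of its nonzero differences are exactly
\begin{equation}\label{orders}
p^s,\quad q^t,\quad p^sq^t\qquad(s\in S,\ t\in T).
\end{equation}
The {\it level} of a nonzero integer $x$ is the pair $(\nu_p(x)+1,\nu_q(x)+1)$. We say that $X\subset\Z$ has {\it type $(S,T)$} if the level $(i,j)$ of every nonzero element of $X-X$ satisfies $i\in S$ or $j\in T$.

\begin{Lem}\label{std}
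Let $L=L(S,T)$.
\begin{enumerate}
\item[(i)] Let $F$ be a polynomial with non-negative integer coefficients and $F(1)=\#L$. If $F$ vanishes at all roots of unity of the orders \eqref{orders}, then $F=P_X$ for a set $X$ with spectrum $L$.
\item[(ii)] If $L$ is a spectrum of $X$, then $X$ has type $(S,T)$.
\item[(iii)] If $X$ has type $(S,T)$, then $\#X\le\#L$. In case of equality, $L$ is a spectrum of $X$.
\end{enumerate}
\end{Lem}

\begin{proof}
In (i), the $\#L$ functions $e(\lambda x)$ are orthogonal for the measure on $\Z$ given by the coefficients of $F$. This measure therefore has at least $\#L=F(1)$ atoms, so each atom has mass one.

For (ii) and (iii), note that
$$\sum_{\lambda\in L}e(\lambda x)=\prod_{s\in S}\Phi_p\big(e(x/p^s)\big)\prod_{t\in T}\Phi_q\big(e(x/q^t)\big).$$
This vanishes exactly when the level $(i,j)$ of $x$ has $i\in S$ or $j\in T$. So $X$ has type $(S,T)$ if and only if the rows of $(e(\lambda x))_{x\in X,\lambda\in L}$ are orthogonal.
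\end{proof}

\section{Cyclotomic conditions and product forms}\label{sec-prod}

\subsection{Proof that (b) implies (c)}
For $j\ge1$, the set $\D\oplus N^j\D$ is a direct summand of $\D_{j+1}$. Hence it has $n^2$ elements and tiles $\Z$. Its polynomial is $P_\D(z)P_\D(z^{N^j})$, so for each prime $r$,
$$S_r(\D\oplus N^j\D)=S_r(\D)\cup\big(S_r(\D)+j\nu_r(N)\big).$$
By Theorem \ref{CM}, $\#S_r(\D)=\nu_r(n)$, and this union is disjoint for every $j\ge1$. Thus, if $r\mid n$, then $r\mid N$ and the elements of $S_r(\D)$ are distinct modulo $\nu_r(N)$. In particular $n\mid N$, so $n$ has no prime factor other than $p$ and $q$. This proves (C1).

The case $j=0$ of (C2) is Theorem \ref{CM} for $\D$. For $j\ge1$, let $\zeta$ have order $p^sq^{t+jv}$. Theorem \ref{CM} for $\D\oplus N^j\D$ gives $P_\D(\zeta)P_\D(\zeta^{N^j})=0$, and $\zeta^{N^j}$ has order $p^{(s-ju)_+}q^t$. The case $j\le-1$ follows by exchanging $p$ and $q$. \qed

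\subsection{The choice of a dilation}
In the rest of this section we assume only (C1) and (C2). By Lemma \ref{std}, $\D$ has type $(S_p,S_q)$. Let $\mathcal E$ be the finite set of levels of nonzero elements of $\D-\D$. For $g\in\Z$, put
\begin{align*}
\cU_g&=\{(i+gu,\,j+gv):(i,j)\in\mathcal E,\ j\notin S_q\},\\
\cV_g&=\{(i+gu,\,j+gv):(i,j)\in\mathcal E,\ i\notin S_p\},
\end{align*}
and let $\cU=\bigcup_g\cU_g$ and $\cV=\bigcup_g\cV_g$. The first coordinate of a point of $\cU_g$ lies in $S_p+gu$. The second coordinate of a point of $\cV_g$ lies in $S_q+gv$.

\begin{Lem}\label{cross}
If $(i,j)\in\cU_g$ and $(i',j')\in\cV_h$ satisfy $i'\le i$ and $j\le j'$, then $g=h$.
\end{Lem}

\begin{proof}
Suppose that $g\ne h$. For these $g$ and $h$, choose such a pair of points with $i+j'$ maximal. Put $s=i-gu\in S_p$ and $t=j'-hv\in S_q$, and let $I=i-hu$ and $J=j'-gv$. Then $I\ge i'-hu\ge1$ and $J\ge j-gv\ge1$. By (C1), $I\notin S_p$ and $J\notin S_q$. Condition (C2), with the integer $h-g$, says that $\Phi_{p^sq^J}$ or $\Phi_{p^Iq^t}$ divides $P_\D$. By symmetry we may assume the former.

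Take $a,a'\in\D$ such that $a-a'$ has level $(s,j-gv)$. By Theorem \ref{dB}, $a$ lies in a cycle modulo $p^sq^J$ contained in $\D$.

If it is a $p$-cycle, it contains an element $a''$ with $a''\equiv a'\pmod{p^s}$ and $a''\equiv a\pmod{q^J}$. Since $j-gv\le J$, the difference $a''-a'$ has level $(s',j-gv)$ with $s'>s$.

If it is a $q$-cycle, let $a''$ be another of its elements. Then $a''-a$ has level $(s',J)$ with $s'>s$.

In both cases $\cU_g$ contains a point whose first coordinate exceeds $i$ and whose second coordinate is at most $j'$. This contradicts maximality.
\end{proof}

Call $(c,d)\in\Z^2$ {\it free} if no $(i,j)\in\cU$ has $i>c$ and $j\le d$, and no $(i,j)\in\cV$ has $i\le c$ and $j>d$. The set of free points is invariant under translation by $\pm(u,v)$.

\begin{Lem}\label{free}
There is a free point $(c,d)$ with $c,d\le0$.
\end{Lem}

\begin{proof}
If $\cU=\cV=\emptyset$, every point is free. If only $\cU$ is empty, then $S_q\neq\emptyset$, so $v\ge1$. The points $(i,j)\in\cV$ with $j>0$ then have $i$ bounded below, and $(c,0)$ is free for all sufficiently negative $c$. The case where only $\cV$ is empty is symmetric.

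Now let both sets be nonempty. Then $u,v\ge1$, so it suffices to find any free point. Define the non-decreasing function
$$\varphi(d)=\max\{i:(i,j)\in\cU,\ j\le d\}.$$
By (C1) there is a unique integer $g(d)$ with $\varphi(d)\in S_p+g(d)u$. Every point attaining the maximum belongs to $\cU_{g(d)}$. From $\varphi(d+v)=\varphi(d)+u$ we get $g(d+v)=g(d)+1$. So we can choose $d$ with $g(d)\ne g(d+1)$.

We claim that $(\varphi(d),d)$ is free. The condition on $\cU$ holds by definition. Suppose that $(i',j')\in\cV_h$ has $i'\le\varphi(d)$ and $j'\ge d+1$. Apply Lemma \ref{cross} to the points attaining $\varphi(d)$ and $\varphi(d+1)$. This gives $g(d)=h=g(d+1)$, a contradiction.
\end{proof}

\subsection{Proof that (c) implies (d)}
Take $(c,d)$ from Lemma \ref{free} and replace $\D$ by $p^{-c}q^{-d}\D$. This translates $S_p$, $S_q$ and $\mathcal E$ by $-c$, $-d$ and $(-c,-d)$ respectively, and it preserves (C1) and (C2). We may therefore assume that $(gu,gv)$ is free for every $g$. Write $N=N_0N_1$ with $N_0=p^uq^v$.

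\medskip
\noindent{\bf Step 1: residues of $\D$.} Let $g\ge1$. Suppose that $x\in\D-\D$ is not divisible by $N_0^g$, so that its level $(i,j)$ has $i\le gu$ or $j\le gv$. If both inequalities hold, we use that $i\in S_p$ or $j\in S_q$. If only the first holds, freeness gives $i\in S_p$. If only the second holds, it gives $j\in S_q$. Hence a set of representatives of $\D$ modulo $N_0^g$ has type $(S_p\cap[1,gu],S_q\cap[1,gv])$. By Lemma \ref{std},
\begin{equation}\label{count}
\#(\D\bmod N_0^g)\le p^{\#(S_p\cap[1,gu])}\,q^{\#(S_q\cap[1,gv])}.
\end{equation}

\noindent{\bf Step 2: a spectrum of $\D_k$.} For $k\ge1$ let
$$\Sigma_p^k=S_p+u\{0,\dots,k-1\},\qquad \Sigma_q^k=S_q+v\{0,\dots,k-1\}.$$
By (C1), $\#L(\Sigma_p^k,\Sigma_q^k)=n^k$. Let $s\in S_p$, $t\in S_q$ and $0\le g,h<k$. The polynomial $\prod_{l=0}^{k-1}P_\D(z^{N^l})$ clearly vanishes at the roots of orders $p^{s+gu}$ and $q^{t+hv}$. If $\zeta$ has order $p^{s+gu}q^{t+hv}$, then (C2) with $j=h-g$ gives $P_\D(\zeta^{N^g})=0$ or $P_\D(\zeta^{N^h})=0$. By Lemma \ref{std}, $\D_k$ has $n^k$ elements, spectrum $L(\Sigma_p^k,\Sigma_q^k)$ and type $(\Sigma_p^k,\Sigma_q^k)$.

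\medskip
\noindent{\bf Step 3: the two factors.} Fix $k$ with $S_p\subset[1,ku]$ and $S_q\subset[1,kv]$. Put
$$\Sigma_p^-=\Sigma_p^k\cap[1,ku],\qquad\Sigma_p^+=\{i-ku:i\in\Sigma_p^k,\ i>ku\}.$$
These are subsets of $[1,ku]$, and they are disjoint by (C1). Define $\Sigma_q^\pm\subset[1,kv]$ in the same way, and let $L^\pm=L(\Sigma_p^\pm,\Sigma_q^\pm)$. Then $\#L^-\cdot\#L^+=n^k$.

Let $A$ consist of the least element of each class of $\D_k$ modulo $N_0^k$, and write
$$\D_k=\bigcup_{a\in A}(a+N_0^k\B_a).$$
By \eqref{count},
$$\#A\le\prod_{g=0}^{k-1}\#(\D\bmod N_0^{k-g})\le\#L^-.$$
By Step 2, each $\B_a$ has type $(\Sigma_p^+,\Sigma_q^+)$, so $\#\B_a\le\#L^+$. Since $\#\D_k=n^k$, all these inequalities are equalities. Thus $L^+$ is a spectrum of every $\B_a$. Also,
\begin{equation}\label{PA}
P_{\D_k}(z)=\#L^+\cdot P_A(z)\qquad\text{whenever }z^{N_0^k}=1,
\end{equation}
so $L^-$ is a spectrum of $A$.

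\medskip
\noindent{\bf Step 4: their sum.} We claim that $A+\B_a$ is a direct sum with spectrum
$$L^-\oplus L^+=L(\Sigma_p^-\cup\Sigma_p^+,\ \Sigma_q^-\cup\Sigma_q^+).$$
By Lemma \ref{std}(i), Step 3 and symmetry, it is enough to show that $\Phi_{p^iq^j}$ divides $P_AP_{\B_a}$ for $i\in\Sigma_p^+$ and $j\in\Sigma_q^-$.

Let $\zeta$ have order $p^{i+ku}q^{j+kv}$. Then $\zeta^{N^k}$ and $\zeta^{N_0^k}$ have order $p^iq^j$. Since $i+ku\in\Sigma_p^{2k}$ and $j+kv\in\Sigma_q^{2k}$, Step 2 for $\D_{2k}$ gives
$$P_{\D_k}(\zeta)\,P_{\D_k}(\zeta^{N^k})=0.$$
If the second factor vanishes, then $\Phi_{p^iq^j}\mid P_A$ by \eqref{PA}. Suppose that the first factor vanishes. Whenever $z^{N_0^k}=1$, the root $z\zeta$ has the same order as $\zeta$, and therefore
$$0=P_{\D_k}(z\zeta)=\sum_{a\in A}z^a\zeta^aP_{\B_a}(\zeta^{N_0^k}).$$
The elements of $A$ are distinct modulo $N_0^k$, so Fourier inversion in $z$ gives $P_{\B_a}(\zeta^{N_0^k})=0$ for every $a$. This proves the claim.

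Finally, $N_1^k\D_k=\bigcup_{a\in A}(N_1^ka+N^k\B_a)$. As $N_1$ is prime to $pq$, the polynomials of $A$ and of $\A=N_1^kA$ have the same divisors $\Phi_{p^iq^j}$, $i,j\ge0$. So the conclusions of Steps 3 and 4 also hold for $\A$. Hence $(N^k,N_1^k\D_k,N^kL^-\oplus N^kL^+)$ is a product-form Hadamard triple. \qed

\section{From spectra to tilings}\label{sec-nec}

In this section $n$ and $N$ are arbitrary, and $\mu=\mu_{1/N,\D}$ has a spectrum $\Lambda$ containing $0$. Let $\cR$ be the set of odd primes that divide $N$ but not $n$.

\subsection{Frequencies on finitely many digits}
Let $H_k=\C^{\D^k}$, with the inner product given by the uniform probability measure on $\D^k$. For $\lambda\in\R$ define $\chi_\lambda^k\in H_k$ by
$$\chi_\lambda^k(d_1,\dots,d_k)=e\Big(\lambda\sum_{j=1}^kd_jN^{-j}\Big).$$
Then
\begin{equation}\label{inner}
\langle\chi^k_\lambda,\chi^k_{\lambda'}\rangle=\prod_{j=1}^k\frac1n\widehat\D\Big(\frac{\lambda-\lambda'}{N^j}\Big).
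\end{equation}
The corresponding infinite product is the inner product of the exponentials in $L^2(\mu)$. Consequently each nonzero element of $\Lambda-\Lambda$ has the form $N^j\theta$ with $j\ge1$ and $\widehat\D(\theta)=0$.

\begin{Lem}\label{span}
For every $k$, we have $\#\D_k=n^k$, and the vectors $\chi^k_\lambda$, $\lambda\in\Lambda$, span $H_k$.
\end{Lem}

\begin{proof}
The measure $\mu$ is also self-similar with ratio $N^{-k}$ and digit set $\D_k$. The weight of a digit is $n^{-k}$ times its number of representations. The digit $0$ has one representation, so by Theorem \ref{DC} every digit has one.

Write $\mu=\mu_k*\mu_{>k}$, where $\mu_k$ is uniform on $N^{-k}\D_k$, and identify $H_k$ with $L^2(\mu_k)$. Let $\phi\in H_k$ be orthogonal to all the $\chi_\lambda^k$. The measure $(\phi\mu_k)*\mu_{>k}$ has a bounded density with respect to $\mu$, and its Fourier transform vanishes on $\Lambda$. By completeness it is zero. Hence the entire function $\widehat{\phi\mu_k}$ vanishes near $0$, where $\widehat{\mu_{>k}}\ne0$. So $\phi=0$.
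\end{proof}

\begin{Lem}\label{Gamma}
There are a set $\Gamma\subset\Z$ and an integer $\ell\ge1$ such that
\begin{enumerate}
\item[(i)] $\limsup_{k\to\infty}n^{-k}\dim\operatorname{span}\{\chi^k_\gamma:\gamma\in\Gamma\}>0$;
\item[(ii)] if $k\ge\ell$ and $\gamma,\gamma'\in\Gamma$ are incongruent modulo $N^{k-\ell}$, then $\chi_\gamma^k\perp\chi_{\gamma'}^k$.
\end{enumerate}
\end{Lem}

\begin{proof}
The function $\widehat\D$ has finitely many zeros modulo $1$. By Lemma \ref{cosets}, $\Lambda$ meets finitely many cosets of $\Q$. The rational elements of $\Lambda-\Lambda$ have a common denominator, so $\Lambda$ meets only finitely many cosets of $\Z$. By Lemma \ref{span}, the part of $\Lambda$ in one of these cosets satisfies (i). Translate this part to a set $\Gamma\subset\Z$. The inner products \eqref{inner} do not change.

Choose $\ell$ such that $N^\ell\theta\in\Z$ for all zeros $\theta$ of $\widehat\D$ in $\Z[1/N]$. For distinct $\gamma,\gamma'\in\Gamma$ we have $\gamma-\gamma'=N^j\theta$ with such a zero $\theta$. If $j>k$, then $N^{k-\ell}$ divides $\gamma-\gamma'$. If $j\le k$, then \eqref{inner} vanishes.
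\end{proof}

For $k\ge\ell$, a {\it $k$-class} is a nonempty intersection $C$ of $\Gamma$ with a residue class modulo $N^{k-\ell}$. Its {\it children} are the $(k+1)$-classes contained in it, and there are at most $N$ of them. Let $V(C)$ be the complex span of $\{\chi_\gamma^k:\gamma\in C\}$. For $r\in\cR$, let $\Omega_r(C)$ be the $\cO_r$-span of the same vectors.

\begin{Prop}\label{full}
For every $h\ge1$ there are $k$ and a $k$-class $C$ such that
$$V(C)\otimes H_h=\bigoplus_{C'}V(C'),\qquad \Omega_r(C)\otimes\cO_r^{\D^h}=\bigoplus_{C'}\Omega_r(C')\quad(r\in\cR).$$
Here $C'$ runs over the $(k+h)$-classes contained in $C$, and the first sum is orthogonal.
\end{Prop}

\begin{proof}
Let $C$ be any $k$-class, and write its elements as $\gamma=\gamma_0+N^{k-\ell}z$. The vector $\chi_\gamma^k$ depends only on $z$ modulo $N^\ell$, so $\dim V(C)\le N^\ell$. By \eqref{inner}, the inner products of these vectors are entries of the fixed matrix
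$${\bf G}=\Big(\prod_{j=1}^{\ell}\frac1n\widehat\D\big((z-z')/N^j\big)\Big)_{z,z'\bmod N^\ell}.$$
Its entries lie in $\cO_r$ for $r\in\cR$, because $n$ is a unit of $\cO_r$.

A minimal subset of the $\chi_\gamma^k$ generating $\Omega_r(C)$ is linearly independent, since a relation could be divided by a coefficient of least valuation. It is therefore a basis $(f_i)$ of both $\Omega_r(C)$ and $V(C)$. Likewise, the $\cO_r$-span $\Omega'_r(C)$ of the conjugate vectors $\overline{\chi_\gamma^k}$ has a basis $(f_j')$ chosen among these vectors. With the bilinear pairing $[f,f']=n^{-k}\sum ff'$, set
$$\Delta_r(C)=\nu_r\big(\det([f_i,f'_j])\big).$$
This number is the same for all bases of the two modules. The determinant is a minor of ${\bf G}$, and it is nonzero because the pairing of $V(C)$ with $\overline{V(C)}$ is nondegenerate. Hence $\Delta_r(C)\ge0$, and it takes only finitely many values as $k$ and $C$ vary.

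Fix $\varepsilon>0$ such that $\varepsilon\sum_{r\in\cR}\Delta_r(C)<1/n$ for all classes, and define
$$\omega(C)=\dim V(C)-\varepsilon\sum_{r\in\cR}\Delta_r(C).$$
We claim that
\begin{equation}\label{super}
\sum_{C'\text{ child of }C}\omega(C')\le n\,\omega(C),
\end{equation}
and that equality implies the identities of the proposition for $C$ with $h=1$.

By Lemma \ref{Gamma}(ii), the spaces $V(C')$ are mutually orthogonal subspaces of $V(C)\otimes H_1$. If they do not span it, the left side of \eqref{super} is at most $n\dim V(C)-1<n\omega(C)$. If they do span it, the inclusions
$$\bigoplus\Omega_r(C')\subset\Omega_r(C)\otimes\cO_r^\D,\qquad\bigoplus\Omega'_r(C')\subset\Omega'_r(C)\otimes\cO_r^\D$$
are given by nonsingular square matrices $Y_r,Y_r'$ over $\cO_r$. The pairing is block diagonal on the left-hand modules, and $n$ is a unit. Comparing determinants,
$$\sum_{C'}\Delta_r(C')=n\Delta_r(C)+\nu_r(\det Y_r)+\nu_r(\det Y'_r).$$
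This proves \eqref{super}. Equality forces every $Y_r$ to be invertible over $\cO_r$, and the claim follows.

Call $C$ {\it full} if equality holds in \eqref{super}. Since $\omega$ takes finitely many values, there is $\delta>0$ such that the two sides differ by at least $\delta$ for every class that is not full. Let $W_k=n^{-k}\sum_C\omega(C)$, summed over the $k$-classes. This sequence is non-increasing. Its limit $W$ is positive by Lemma \ref{Gamma}(i), because $\omega(C)\ge\frac12\dim V(C)$.

Thus there are at least $WN^{-\ell}n^k$ classes at stage $k$. The number of those that are not full is at most
$$\delta^{-1}n^{k+1}(W_k-W_{k+1})=o(n^k).$$
For fixed $h$ and large $k$, some $k$-class therefore contains only full $(k+i)$-classes for $0\le i<h$. Iterating the identities for $h=1$ completes the proof.
\end{proof}

\subsection{Systems of projections}
Let $A$ be a finite set of non-negative integers containing $0$, and let $G$ be a finite subgroup of $\Q/\Z$.

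\begin{Def}
An {\it $A$-system over $G$} consists of two families $(E_a)_{a\in A}$ and $(Q_\theta)_{\theta\in G}$ of orthogonal projections on a nonzero finite-dimensional Hilbert space. We require that $\sum E_a=\sum Q_\theta=I$ and
\begin{equation}\label{system}
Q_\theta E_aQ_{\theta+\eta}=e(a\eta)\,Q_\theta E_0Q_{\theta+\eta}\qquad(a\in A,\ \theta,\eta\in G).
\end{equation}
The system is {\it $r$-integral} if in some basis, not necessarily orthogonal, all these projections have entries in $\cO_r$.
\end{Def}

Relation \eqref{system} is a finite-dimensional version of the conjugation identity used in \cite[Lemma 3.1]{CLZ}. The additional feature is integrality.

\begin{Lem}\label{exist}
For each $K\ge1$ there is a $\D_K$-system over a group whose order is a power of $N$, which is $r$-integral for all $r\in\cR$.
\end{Lem}

\begin{proof}
Apply Proposition \ref{full} with $h=K+\ell$, and work in $V(C)\otimes H_h$. For $a\in\D_K$, let $E_a$ be multiplication by the indicator of $\{\sum_{i=1}^Kd_{k+i}N^{K-i}=a\}$.

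A $(k+h)$-class $C'\subset C$ is determined by the common value $\theta$ of $\gamma/N^{k+K}$ modulo $1$, $\gamma\in C'$. Let $Q_\theta$ be the projection onto $V(C')$. Put $Q_\theta=0$ for the other $\theta\in G=N^{-k-K}\Z/\Z$.

Every element of $V(C')$ is $e(a\theta)$ times a function of the digits other than $d_{k+1},\dots,d_{k+K}$. Together with $\#\D_K=n^K$, this gives \eqref{system}. Each $E_a$ preserves $\Omega_r(C)\otimes\cO_r^{\D^h}$, and by Proposition \ref{full} so does each $Q_\theta$. A basis of this module therefore exhibits $r$-integrality.
\end{proof}

Given any $A$-system, put
$$T_\eta=\sum_\theta Q_\theta E_0Q_{\theta+\eta},\qquad U=\sum_\theta e(\theta)Q_\theta .$$
The $T_\eta$ occupy disjoint blocks, so they are orthogonal for the Hilbert--Schmidt inner product. For $x\in\Z$,
\begin{equation}\label{Ex}
E_x:=U^{-x}E_0U^x=\sum_\eta e(x\eta)T_\eta
\end{equation}
is an orthogonal projection. By \eqref{system} it is the given one when $x\in A$. Summing over $A$ gives $I=\sum_\eta\widehat A(\eta)T_\eta$, that is,
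\begin{equation}\label{T}
T_0=\frac{1}{\#A}I,\qquad\widehat A(\eta)T_\eta=0\quad(\eta\ne0).
\end{equation}

The next proposition is an operator analogue of Tijdeman's dilation theorem for tilings \cite{Ti}. The two-term decomposition in its proof is modelled on the splitting of fibers of {\L}aba and Londner \cite{LLo}.

\begin{Prop}\label{remove}
Let $r$ be an odd prime, and write $G=G_r\oplus G'$, where $G_r$ is the $r$-primary part. An $r$-integral $A$-system over $G$ gives an $A$-system over $G'$. The new system is integral at every prime at which the original one is.
\end{Prop}

\begin{proof}
Write $\eta=\eta_r+\eta'$ according to the decomposition of $G$. We first show that
\begin{equation}\label{drop}
\widehat A(\eta')T_\eta=0\qquad(\eta\ne0).
\end{equation}
By \eqref{T} we may assume that $\xi=-\eta_r$ has order $r^i$ with $i\ge1$. For $\tau\in G$, let $\pi(\tau)$ be the class of $\tau_r$ modulo the subgroup of order $r^{i-1}$. Then $\kappa=\pi(\xi)$ has order $r$.

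Say that an operator $Y$ has {\it degree} $y$ if $Q_\theta YQ_{\theta+\tau}=0$ whenever $\pi(\tau)\ne y$. Degrees add under multiplication and change sign under taking adjoints. The operator $T_\tau$ has degree $\pi(\tau)$.

Consider the unitary operator
$$X=\sum_{a\in A}e(a\xi)E_a=\sum_\tau\widehat A(\tau+\xi)T_\tau .$$
If $\pi(\tau)\notin\{0,-\kappa\}$, then $\tau_r$ and $\tau_r+\xi$ both have order at least $r^i$. They differ by an element of order $r^i$, so their orders are equal. Hence $\tau$ and $\tau+\xi$ have the same order, and the corresponding term vanishes by \eqref{T}. Therefore $X=X_0+X_1$, where $X_0$ has degree $0$ and $X_1$ has degree $-\kappa$.

Since $r$ is odd, the degrees $0,\kappa,-\kappa$ are distinct. The part of degree $-\kappa$ in $X^*X=I$ is thus
$$X_0^*X_1=0.$$
Now use the $r$-integral basis. Roots of unity of $r$-power order are congruent to $1$ modulo the maximal ideal of $\cO_r$. Modulo this ideal,
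$$X_0^*=\sum_{\pi(\tau)=0}\widehat A(\tau-\xi)T_\tau\equiv\sum_{\pi(\tau)=0}\widehat A(\tau)T_\tau=I .$$
So $X_0^*$ is invertible, and $X_1=0$. The term $\tau=\eta$ of $X_1$ is $\widehat A(\eta')T_\eta$, which proves \eqref{drop}.

For $\sigma\in G'$ and $a\in A$, put
$$Q'_\sigma=\sum_{\theta'=\sigma}Q_\theta,\qquad U'=\sum_\sigma e(\sigma)Q'_\sigma,\qquad E'_a=(U')^{-a}E_0(U')^a=\sum_\eta e(a\eta')T_\eta .$$
The $Q'_\sigma$ and $E'_a$ are orthogonal projections satisfying \eqref{system}. By \eqref{T} and \eqref{drop}, $\sum_aE_a'=I$. The formulas also show that integrality is preserved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pd}]
Let $A=\D_K$. Start from Lemma \ref{exist} and apply Proposition \ref{remove} to each $r\in\cR$ in turn. We obtain an $A$-system over $M^{-1}\Z/\Z$, where every prime factor of $M$ divides both $N$ and $2n$. By \eqref{T}, $\tr E_0=\tr T_0=\#A\cdot\|T_0\|_{HS}^2>0$. Using \eqref{Ex}, define on $\Z_M$
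$$f(x)=\frac{\tr(E_0E_x)}{\tr E_0}=\frac1{\tr E_0}\sum_\eta\|T_\eta\|_{HS}^2\,e(x\eta).$$
The first expression gives $f\ge0$ and $f(0)=1$. The second gives $\widehat f\ge0$ and, with \eqref{T},
$$\sum_{a\in A}f(x-a)=1\qquad(x\in\Z_M).$$
Taking $x\in A$ here shows that the $n^K$ elements of $A$ are distinct modulo $M$. Hence $A$ pd-tiles $\Z_M$.
\end{proof}

Under the hypothesis of Theorem \ref{equiv}, $M$ has at most two prime factors. By Theorem \ref{FK}, $\D_K$ tiles $\Z_M$, and hence $\Z$. So (a) implies (b), and Theorems \ref{equiv} and \ref{main} are proved.

\section{Concluding Remarks}

We spell out Theorem \ref{main} in two cases. The first is immediate.

\begin{Cor}\label{pp}
Let $\#\D=p^\alpha$ for a prime $p$. Then $\mu_{1/N,\D}$ is spectral if and only if $p\mid N$ and $P_\D$ has $\alpha$ factors $\Phi_{p^s}$ whose exponents $s$ are distinct modulo $\nu_p(N)$.
\end{Cor}

Suppose that $\gcd(\D)=1$. Then $1\in S_p$ in the spectral case, since $\D$ has type $(S_p,\emptyset)$. For $\alpha=1$ the condition therefore says that $p\mid N$ and that $\D$ is a complete residue system modulo $p$. For four digits it says that $N$ is even and $S_2=\{1,t+1\}$ with $\nu_2(N)\nmid t$. Here $S_2=\{1,t+1\}$ means that $\D=\{0,a,2^tl,a+2^tl'\}$ with $a,l,l'$ odd. This is the list in \cite{AHL}.

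There is an equally explicit list for $6,10,14,\dots$ digits.

\begin{Cor}
Let $n$ be twice an odd prime, and let $\gcd(\D)=1$. Then $\mu_{1/N,\D}$ is spectral if and only if $n\mid N$ and, for one of the two ways of writing $n=pq$ with $p,q$ prime and some $t\ge1$,
\begin{equation}\label{six}
\D=\bigcup_{a\in\A}\big(a+p^{1+gu}q^{t-1}\B_a\big),\qquad g=\Big\lfloor\frac{t-1}v\Big\rfloor .
\end{equation}
Here $\A$ is a complete residue system modulo $p$, and each $\B_a$ is one modulo $q$.
\end{Cor}

\begin{proof}
If \eqref{six} holds, then $P_\D$ is divisible by $\Phi_p$ and by $\Phi_{p^iq^t}$ for $0\le i\le1+gu$. With $n\mid N$, this gives (C1) and (C2).

Conversely, assume (C1) and (C2), with $S_p=\{s\}$ and $S_q=\{t\}$. Take digits $d,d'$ with $p\nmid d$ and $q\nmid d'$. One of $d,d',d-d'$ has level $(1,1)$, so we may assume that $s=1$. If $t=1$, then $\D$ is a complete residue system modulo $pq$, and \eqref{six} holds.

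Let $t>1$. A partition of $pq$ elements into $p$-cycles and $q$-cycles uses only one kind. Modulo $pq^t$, a partition of $\D$ into $p$-cycles, together with $\Phi_{q^t}\mid P_\D$, would give $\D\subset q^{t-1}\Z$. So each class of $\D$ modulo $p$ is a $q$-cycle modulo $pq^t$. This is \eqref{six} if $g=0$.

If $g\ge1$, then $\D$ reduces modulo $pq^{t-gv}$ to $p$ residues which are distinct modulo $p$. They do not form a $p$-cycle, since $\D\not\subset q\Z$. Hence $\Phi_{pq^{t-gv}}\nmid P_\D$, and (C2) gives $\Phi_{p^{1+gu}q^t}\mid P_\D$. As $1+gu\notin S_p$, the corresponding cycles are $q$-cycles. This is \eqref{six}.
\end{proof}

\begin{example}
The set $\D=\{0,1,18,19,36,37\}$ tiles $\Z$, with $S_2=\{1\}$ and $S_3=\{3\}$. It satisfies (C1) whenever $6\mid N$, but $\mu_{1/N,\D}$ is spectral exactly when $54\mid N$. So the conditions with $j\ne0$ in (C2) cannot be omitted.
\end{example}

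One case with two primes is not settled here. Suppose that $n=p^\alpha q^\beta$ has two odd prime factors and that $N$ is even. Section \ref{sec-prod} still shows that (C1) and (C2) give a product-form Hadamard triple, and hence a spectral measure. We have not proved that they are necessary. The obstacle is in Proposition \ref{remove}: for $r=2$ the degrees $\kappa$ and $-\kappa$ coincide, and unitarity yields only $X_0^*X_1+X_1^*X_0=0$.

\begin{thebibliography}{99}
\bibitem{AHL} L.-X. An, X.-G. He and C.-K. Lai, {\it Classification of spectral self-similar measures with four-digit elements}, arXiv:2209.05619.
\bibitem{AL} L.-X. An and C.-K. Lai, {\it Product-form Hadamard triples and its spectral self-similar measures}, Adv. Math. 431 (2023); arXiv:2209.05616.
\bibitem{AW} L.-X. An and C. Wang, {\it On self-similar spectral measures}, J. Funct. Anal. 280 (2021).
\bibitem{dB} N. G. de Bruijn, {\it On the factorization of cyclic groups}, Indag. Math. 15 (1953), 370--377.
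\bibitem{CLZ} M.-L. Chen, J.-C. Liu and J. Zheng, {\it Weak tiling and spectrality of self-similar measures}, arXiv:2612.34334.
\bibitem{CM} E. Coven and A. Meyerowitz, {\it Tiling the integers with translates of one finite set}, J. Algebra 212 (1999), 161--174.
\bibitem{Dai} X.-R. Dai, {\it When does a Bernoulli convolution admit a spectrum?}, Adv. Math. 231 (2012), 1681--1693.
\bibitem{DC} Q.-R. Deng and J.-B. Chen, {\it Uniformity of spectral self-affine measures}, Adv. Math. 380 (2021).
\bibitem{FK} S. Fan and G. Kiss, {\it Positive-definite weak tilings in cyclic groups}, arXiv:2612.15147.
\bibitem{JP} P. Jorgensen and S. Pedersen, {\it Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. 75 (1998), 185--228.
\bibitem{La} I. {\L}aba, {\it The spectral set conjecture and multiplicative properties of roots of polynomials}, J. London Math. Soc. 65 (2002), 661--671.
\bibitem{LLo} I. {\L}aba and I. Londner, {\it Splitting for integer tilings}, Int. Math. Res. Not. (2025).
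\bibitem{LW} I. {\L}aba and Y. Wang, {\it On spectral Cantor measures}, J. Funct. Anal. 193 (2002), 409--420.
\bibitem{LLR} C.-K. Lai, K.-S. Lau and H. Rao, {\it Classification of tile digit sets as product-forms}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1305.0202.
\bibitem{LL} T. Y. Lam and K. H. Leung, {\it On vanishing sums of roots of unity}, J. Algebra 224 (2000), 91--109.
\bibitem{LR} Q. Li and H. Rao, {\it Characterization of self-affine tile digit sets on $\R^n$}, arXiv:2401.10574.
\bibitem{LWZ} J.-C. Liu, J.-J. Wang and J. Zheng, {\it Spectrality of product-form self-similar measures and tiles}, arXiv:2603.21031.
\bibitem{Lu} Z.-Y. Lu, {\it Integer reciprocal contraction ratios of self-similar spectral measures}, arXiv:2611.38773.
\bibitem{SW} Z.-J. Song and W.-J. Wang, {\it Fuglede's conjecture holds on $\Z_{p^aq^b}$}, arXiv:2611.38476.
\bibitem{Five} {\it Spectrality of self-similar measures with five-element integer digit set}, arXiv:2612.42260.
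\bibitem{Ti} R. Tijdeman, {\it Decomposition of the integers as a direct sum of two subsets}, in Number Theory (Paris, 1992--1993), Cambridge Univ. Press, 1995, 261--276.
\end{thebibliography}

\end{document}
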